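\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sset}{\mathbf{sSet}}
\newcommand{\alg}{\mathbf{Alg}}
\newcommand{\ncat}{n\textup{-}\mathbf{Cat}_P}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\cone}{^{\triangleright}}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator*{\colim}{colim}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title{Model Structures \`a la Thomason on Weak $n$-Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We transfer the model structure of $\sset$ along $\Ex\circ N$, with $N$ a Street nerve, to bicategories and to weak $n$-categories for all $2\le n\le\omega$. The functor $\Ex$ can be dropped exactly when $n=\omega$. For $n=2$ the transfer works over every contractible globular operad; for $n\ge3$ it does not.
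\end{abstract}

\section{Introduction}

Thomason \cite{Th} showed that $\Ex^2\circ N$ creates a model structure on the category of small categories, Quillen equivalent to $\sset$. Worytkiewicz, Hess, Parent and Tonks \cite{WHPT} stated the corresponding theorem for strict $2$-categories. Ara and Maltsiniotis \cite{AM1} found errors in their proof, gave a correct one, and deduced the Quillen equivalence from work of Chiche. They conjectured the same for strict $n$-categories. Gagna \cite{Ga} obtained the equivalence of homotopy categories, and a recent preprint of OpenAI \cite{OA} proves the conjecture for all $n\le\omega$, again with $\Ex^2$. All these results assume that composition is strict. For weak higher categories, seen as algebras over a contractible globular operad \cite{Ba,Le}, Berger \cite{Be} and Cisinski \cite{Ci} studied the associated homotopy types by means of model structures on simplicial presheaves. We know of no Thomason structure on the weak categories themselves, even on bicategories.

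The aim of this article is to remove the strictness hypothesis and to find the number of subdivisions required. Let $P$ be a contractible operad and $N$ a Street nerve for its algebras. We prove that $\Ex^k\circ N$ creates a proper model structure on the $n$-categories over $P$, Quillen equivalent to $\sset$, for every $k\ge1$ and every $2\le n\le\omega$, provided $P$ is cellular, that is, freely generated. This covers bicategories and Batanin--Leinster weak $n$-categories. The value $k=0$ is allowed for these operads if and only if $n=\omega$. In dimension $2$, the setting of \cite{WHPT}, cellularity is not needed. The method also applies to strict $n$-categories, so the theorems of \cite{WHPT,AM1,OA} are recovered by taking $k=2$.

Section 2 reviews globular operads and constructs the nerve. Section 3 develops the tools for computing its homotopy type and ends with a creation criterion. The decomposition used there resembles the necklaces of Dugger and Spivak \cite{DS}. The treatment of cell attachments adapts Nikolaus's construction of colimits of algebraically fibrant objects \cite{Ni}, in the iterated form suggested by Bourke \cite{Bo}. For finite $n$ we rely on Campion's pasting theorem and Gray tensor product \cite{Ca1,Ca2}.

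Section 4 contains the main theorem. As in \cite{Th,WHPT,AM1}, the point is to show that certain pushouts are homotopy pushouts. We reduce to attaching a cone on a finite poset. If the poset has a greatest element, the cone retracts by a lax homotopy. The general case follows by a Mayer--Vietoris argument, which needs $2$-cells and explains why one subdivision is enough.

Section 5 shows that the theorem is sharp in two ways. The nerve alone never creates a model structure for finite $n$. For each $n\ge3$ there is a contractible operad for which no number of subdivisions works. We do not classify the operads for which the transfer exists when $n\ge3$.

\section{Weak $n$-Categories and their Nerves}

\subsection{Globular Operads}

Let $D_k$ be the globular set representing $k$-cells and $\partial D_k$ its boundary. A \emph{trivial fibration} is a map with the right lifting property for all $\partial D_k\to D_k$, $k\ge0$. We write $\Sigma G$ for the suspension of $G$, which has objects $0,1$ and has $G$ as its hom from $0$ to $1$. The \emph{globular sums} are the globular sets
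\[A=\Sigma A_1\vee\dots\vee\Sigma A_q\qquad(q\ge0)\]
built inductively from globular sums $A_i$. The objects of $A$ are $\bot=0,1,\dots,q=\top$, and $A[i,j]$ denotes the part between $i$ and $j$. Let $T$ be the monad for strict $\omega$-categories. Then $TA(i,j)=TA_{i+1}\times\dots\times TA_j$ for $i\le j$, and the other homs are empty.

\begin{definition}
An \emph{operad} is a monad $P$ on globular sets with a cartesian monad morphism $P\to T$ that is bijective on objects. A $k$-cell of $PG$ is thus a $k$-dimensional operation, whose arity is a globular sum $A$ of dimension at most $k$, together with a map $A\to G$. The operad is
\begin{enumerate}
\item \emph{contractible} if $PA\to TA$ is a trivial fibration for all globular sums $A$;
\item \emph{cellular} if it is the colimit of a sequence $\mathrm{id}=P_0\to P_1\to\cdots$ in which each step freely adjoins operations of positive dimension with prescribed arities, sources and targets.
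\end{enumerate}
\end{definition}

The category $\alg_P$ of algebras and strict maps is locally finitely presentable. Its limits, coproducts and filtered colimits are those of globular sets. Strict $\omega$-categories are $P$-algebras through $P\to T$. A \emph{cell attachment} is a pushout of some $P\partial D_k\to PD_k$, and a \emph{relative cell complex} is a transfinite composite of cell attachments. Except in Section \ref{sec:cells}, $P$ is contractible.

Let $P'G$ be the full globular subset of $P(\Sigma G)(0,1)$ on the objects of $G$. Substitution in $P$ makes $P'$ a contractible operad, and the homs $X(x,y)$ of a $P$-algebra are $P'$-algebras. Inductions that pass to homs will run over all contractible operads at once.

\begin{definition}
An algebra $X$ is an \emph{$n$-category} if the source and target maps $X_{k+1}\to X_k$ are equal and bijective for all $k\ge n$. These algebras form the full subcategory $\ncat$. For $n=\omega$ it is all of $\alg_P$.
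\end{definition}

\begin{remark}
Leinster's initial operad with contraction is cellular \cite{Le,Gar} and gives the Batanin--Leinster weak $n$-categories. One may also start with one nullary and one binary operation on $1$-cells and freely add contractions in higher dimensions. By the coherence theorem, the $2$-categories over this cellular operad are the bicategories.
\end{remark}

\begin{lemma}\label{lem:trunc}
The inclusion of $\ncat$ has a left adjoint $\tau_n$, which keeps the cells of dimension less than $n$ and identifies $n$-cells joined by a zigzag of $(n+1)$-cells. It preserves trivial fibrations.
\end{lemma}

\begin{proof}
The quotient map has a section in globular sets, given by representatives and their iterated identities. So it suffices to see that an $n$-dimensional operation $\varphi$ respects the relation in each $n$-dimensional input. Replace that input in the arity by an $(n+1)$-cell. Contractibility gives an operation from $\varphi$ to $\varphi$ with the new arity, as required. The last claim holds because a trivial fibration lifts zigzags with prescribed parallel ends.
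\end{proof}

We put $\tau_\omega=\mathrm{id}$. Call a strict $\omega$-category \emph{loop-free} if a cell $a\to b$ is an identity whenever there is a cell $b\to a$.

\begin{lemma}\label{lem:factor}
Let $p:K\to Z$ be a trivial fibration of algebras with $Z$ strict. Every map $f$ from $K$ to a loop-free $\omega$-category factors uniquely through $p$.
\end{lemma}

\begin{proof}
If a cell lies over an identity, there is a cell in the opposite direction, so $f$ sends it to an identity. Let $a,b$ be $k$-cells with $pa=pb$ whose boundaries agree below dimension $j$. We show $fa=fb$ by descending induction on $j$. If $j=k$, there is a cell $a\to b$ over an identity. Otherwise choose cells $s_jb\to s_ja$ and $t_ja\to t_jb$ over identities, where $s_j,t_j$ denote the $j$-source and $j$-target. Compose $a$ with them, using an operation whose $j$-source and $j$-target are identity operations. The result has the same images as $a$ under $p$ and $f$, and agrees with $b$ below dimension $j+1$. Finally, diagrams in $Z$ lift to $K$, so the induced map preserves the operations.
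\end{proof}

\subsection{Orientals}

\begin{definition}
A subcategory $Z'$ of a strict $\omega$-category $Z$ is \emph{prime} if every diagram $A\to Z$ whose composite lies in $Z'$ factors through $Z'$.
\end{definition}

These are the injective discrete Conduch\'e functors. The next lemma is familiar for strict categories \cite{Gu}.

\begin{lemma}\label{lem:prime}
For $Z'\subseteq Z$ prime, the preimage functor $\alg_P/Z\to\alg_P/Z'$ preserves free algebras and colimits.
\end{lemma}

\begin{proof}
On globular sets the preimage functor has a right adjoint. Primeness says that it commutes with the monads induced by $P$ on the two slices. Hence the adjunction lifts to algebras.
\end{proof}

For a finite ordered simplicial complex $K$, let $O(K)$ be the strict $\omega$-category that Steiner \cite{Ste} associates with its chain complex. It is a strong Steiner category, hence loop-free, and is freely generated by the simplices of $K$. The $O_q=O(\Delta[q])$ are Street's orientals \cite{Str}. They define the Street nerve $N_T$, whose left adjoint takes $K$ to $O(K)$, and $N_TO_q$ is contractible. See \cite{AM2} for these facts.

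The $1$-cells of $O_q$ are increasing paths, and a triangle points from $(02)$ to the path $(01),(12)$. (Reversing $2$-cells gives the convention of \cite{WHPT}.) So the vertex set of a path can only grow along a $2$-cell. The $1$-target of a generator visits all its vertices. It follows that a cell lies in a face of $O_q$ if and only if the vertices of its $1$-target do, and that faces are prime.

\begin{definition}
A \emph{system of orientals} for $P$ is a cosimplicial algebra $\OO^\bullet$ with a map to $O_\bullet$ such that
\begin{enumerate}
\item each $\OO^q\to O_q$ is a trivial fibration;
\item the latching maps of $\OO^\bullet$ are relative cell complexes;
\item each face $\OO^j\to\OO^q$ is the preimage of the face $O_j\to O_q$.
\end{enumerate}
\end{definition}

Street's orientals form such a system for $T$.

\begin{proposition}
Every contractible operad has a system of orientals.
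\end{proposition}

\begin{proof}
Put $F_0Z=\emptyset$, and obtain $F_{r+1}Z$ by attaching one cell for each lifting problem of some $\partial D_k\to D_k$ against $F_rZ\to Z$. Then $\OO^q=\colim_rF_rO_q$ satisfies (i). For fixed $r$ and $k$, the lifting problems form a cosimplicial set whose two cofaces out of degree $0$ have disjoint images. Such a cosimplicial set has injective latching maps, which gives (ii). If $Z'\subseteq Z$ is prime, Lemma \ref{lem:prime} shows inductively that its preimage in $F_rZ$ is $F_rZ'$, because attachments of cells not lying over $Z'$ pull back to isomorphisms. This gives (iii).
\end{proof}

We fix any system of orientals. The \emph{nerve} is $NX=\alg_P(\OO^\bullet,X)$. Its left adjoint is denoted $c$, and $c_n=\tau_nc$ is left adjoint to its restriction to $\ncat$. By (ii), $c$ takes monomorphisms to relative cell complexes and $N$ takes trivial fibrations to trivial Kan fibrations. By Lemma \ref{lem:factor}, $NZ=N_TZ$ for loop-free $Z$. A map $f$ is a \emph{weak equivalence} if $Nf$ is one.

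\section{Homotopy Theory of Algebras}

Limits and colimits of spaces, and of objects of $\infty$-categories, are meant in the homotopical sense. The classifying space is denoted $|-|$.

\subsection{Classifying Spaces}

Following Berger \cite{Be}, let $\Theta_P\subseteq\alg_P$ be the full subcategory on the algebras $PA$, with $A$ a globular sum. Put
\[hX=h_PX=|\Theta_P/X|.\]
This functor preserves coproducts and filtered colimits. We use the theorem of Ara and Maltsiniotis \cite{AM5} that $h_TZ\simeq N_TZ$ for every strict $Z$.

Let $M_X(x,y)$ be the category of maps $PA\to X$ taking $\bot,\top$ to $x,y$. Its morphisms are the maps over $X$ that preserve $\bot$ and $\top$. Suspension gives a functor
\begin{equation}\label{eq:susp}
\Theta_{P'}/X(x,y)\longrightarrow M_X(x,y),
\end{equation}
whose comma category over $PA\to X$ is $\Theta_{P'}/PA(\bot,\top)$.

Let $\VV$ be a presentable cartesian closed $\infty$-category, and let $w$ be a functor from strict $\omega$-categories to $\VV$ preserving coproducts and finite products. A strict $Z$ gives a simplicial object $EZ$ of $\VV$ with
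\[(EZ)_q=\coprod_{x_0,\dots,x_q}\ \prod_{j=1}^q w\bigl(Z(x_{j-1},x_j)\bigr).\]
For an algebra $X$ we put
\[\widetilde EX=\colim_{PA\to X}E(TA),\qquad H_X(x,y)=\colim_{M_X(x,y)}w\bigl(TA(\bot,\top)\bigr).\]

\begin{lemma}\label{lem:segal}
The vertex and edge maps induce equivalences
\[(\widetilde EX)_q\simeq\coprod_{x_0,\dots,x_q\in X_0}\ \prod_{j=1}^qH_X(x_{j-1},x_j).\]
\end{lemma}

\begin{proof}
The left side is the colimit of $\prod_jw(TA(i_{j-1},i_j))$ over the category $J$ of maps $PA\to X$ with marked objects $i_0\le\dots\le i_q$. Since $P\to T$ is cartesian, $P(A[i,i'])$ is the full subalgebra of $PA$ on $i,\dots,i'$. Maps in $\Theta_P$ are monotone on objects. Restriction to the marked intervals therefore defines a functor
\[J\longrightarrow\coprod_{x_0,\dots,x_q}\ \prod_jM_X(x_{j-1},x_j),\]
through which the diagram factors. This functor has a left adjoint, the wedge sum, so it is cofinal. Products in $\VV$ distribute over colimits, and the formula follows.
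\end{proof}

\begin{proposition}\label{prop:h}
\begin{enumerate}
\item If $K$ has a trivial fibration to a finite product of categories $TA$, then $hK$ is contractible.
\item The functor $h$ inverts trivial fibrations.
\item For a map $Q\to P$ of contractible operads and a $P$-algebra $X$, we have $h_QX\simeq h_PX$.
\item Each $h\OO^q$ is contractible, and $NX\simeq\colim_{\OO^q\to X}h\OO^q\to hX$ is an equivalence.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Call a space $d$-connective if it is $(d-1)$-connected, and a map $d$-connective if its fibres are. Every such $hK$ is nonempty, hence $0$-connective. Suppose they are all $d$-connective, over all contractible operads. Then \eqref{eq:susp} is $d$-connective on classifying spaces, being a colimit of the maps $h(PA(\bot,\top))\to *$. Each $K(x,y)$ is empty or again an algebra as in (i). So $|M_K(x,y)|$ is empty in the first case and $d$-connective in the second.

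Apply Lemma \ref{lem:segal} with $\VV$ the spaces and $w=\pi_0$. Each $E(TA)$ is a simplex, so $\widetilde EK$ realizes to $hK$. It maps to the nerve of the preorder on $K_0$ given by $K(x,y)\ne\emptyset$. This map is bijective in degree $0$ and $d$-connective in all degrees, so its realization is $(d+1)$-connective. The preorder has a least element. Hence $hK$ is $(d+1)$-connective.

(ii) and (iii) follow from (i) and Quillen's Theorem A. For a trivial fibration $X\to Y$ the comma categories are $\Theta_P/(X\times_YPA)$. In (iii) they are $\Theta_Q/PA$.

(iv) For $Z=TA$ or $O_q$ we have $hZ\simeq h_TZ\simeq N_TZ=NZ$, and these spaces are contractible. So $h$ and $N$ are contractible on all objects of the full subcategory $\mathcal A$ consisting of the $PA$ and the $\OO^q$. By Theorem A, the functors $\Delta/NX\to\mathcal A/X\leftarrow\Theta_P/X$ induce equivalences on the colimits of $h$. The colimit over $\Theta_P/X$ is $hX$.
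\end{proof}

In particular, $N$ preserves filtered colimits up to weak equivalence.

\subsection{Cell Attachments}\label{sec:cells}

\begin{proposition}\label{prop:cells}
Let $P$ be cellular, $\VV$ a cocomplete $\infty$-category, and $w:\Theta_P\to\VV$ a functor such that $w(PA)$ is the colimit of the $w(PD_k)$ over the cells of $A$. Then $X\mapsto\colim_{PA\to X}w(PA)$ preserves pushouts along relative cell complexes.
\end{proposition}

\begin{proof}
Call a presheaf of spaces $Z$ on $\Theta_P$ \emph{Segal} if $Z(PA)$ is the limit of its values on the cells of $A$. Put $[X,Z]_P=\lim_{PA\to X}Z(PA)$. This takes filtered colimits in $X$ to limits. The presheaves $\mathrm{Map}(w(-),V)$ are Segal, so it suffices to prove the following.
\begin{quote}
$(\mathrm H_P)$ Every cell attachment is injective, and $[-,Z]_P$ takes its defining square to a pullback for every Segal $Z$.
\end{quote}
For the identity monad, $[X,Z]_P$ is the space of maps of globular spaces. Then $(\mathrm H_P)$ holds because pushouts of sets along injections are homotopy pushouts.

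Assume $(\mathrm H_P)$, and let $Q$ be obtained by adjoining operations $\varphi_i$ of arity $A_i$. Let $PA_i\to B_i$ attach a cell along the prescribed boundary of $\varphi_i$. Call a pair $(i,PA_i\to X)$ a \emph{problem}, and an extension to $B_i$ a \emph{solution}. A $Q$-algebra is a $P$-algebra with a chosen solution to every problem. Fix a Segal presheaf $Z$ on $\Theta_Q$. The composite
\[\sigma_i:Z(QA_i)=[QA_i,Z]_Q\longrightarrow[QA_i,Z]_P\longrightarrow[B_i,Z]_P\]
is a section of the restriction to $[PA_i,Z]_P=Z(QA_i)$. For a $P$-algebra $X$ with chosen solutions to a set $R$ of problems, put
\[\Phi(X)=[X,Z]_P\times_{\prod_R[B_i,Z]_P}\prod\nolimits_RZ(QA_i),\]
using the solutions on the left and the $\sigma_i$ on the right. By $(\mathrm H_P)$:
\begin{itemize}
\item[(a)] attaching a $k$-cell in $\alg_P$, with $R$ unchanged, replaces $\Phi(X)$ by
\[\Phi(X)\times_{[P\partial D_k,Z]_P}[PD_k,Z]_P;\]
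\item[(b)] attaching a copy of $B_i$ for each unsolved problem, and choosing it as the solution, leaves $\Phi(X)$ unchanged, since $\sigma_i$ is a section.
\end{itemize}
Both steps are injective, so distinct problems stay distinct.

Start from a $Q$-algebra $X$, apply (a) once, and then apply (b) countably many times. The union $X'$ is a $Q$-algebra with the universal property of the cell attachment in $\alg_Q$. So $X\to X'$ is injective and $\Phi(X')$ is given by the formula in (a). By induction on cells, $\Phi(QG)\simeq[PG,Z]_P$ for all finite globular sets $G$. Hence $\Phi$ takes the square defining $X'$ to a pullback. Moreover the natural map $[X,Z]_Q\to\Phi(X)$ is an equivalence for $X=QA$. As $[-,Z]_Q$ is right Kan extended from $\Theta_Q$, it is a retract of $\Phi$. Retracts of pullback squares are pullbacks, so $(\mathrm H_Q)$ holds.

Finally let $P=\colim P_r$. Each corner $Y$ of a cell attachment square in $\alg_P$ is the colimit of the corresponding corners $Y_r$ formed in $\alg_{P_r}$. Then $\Theta_P/Y=\colim\Theta_{P_r}/Y_r$, so $[Y,Z]_P=\lim[Y_r,Z]_{P_r}$. Thus $(\mathrm H_P)$ follows from the $(\mathrm H_{P_r})$.
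\end{proof}

\subsection{The Associated $(\infty,m)$-Category}

Let $\CC_m$ be the $\infty$-category of $(\infty,m)$-categories, with inductive equivalences for $m=\omega$. The inclusions $\CC_m\subseteq\CC_\omega$ are full and preserve colimits. We need three groups of known facts.
\begin{itemize}
\item[(C1)] \cite{Re,Lu,BR} For finite $m\ge1$, $\CC_m$ is presentable, cartesian closed, and reflective in the simplicial objects of $\CC_{m-1}$. Write $\lambda$ for the reflector. If $E$ is a Segal object with $E_0$ a set, then $E\to\lambda E$ is essentially surjective and an equivalence on homs. A map in $\CC_m$ with these two properties is an equivalence. Globular sums are the colimits of their cells.
\item[(C2)] \cite{Re,GH} The $(n,n)$-categories, whose $n$-fold homs are sets, are the objects of $\CC_\omega$ local for the collapse maps $T\partial D_{n+2}\to TD_n$ and $TD_{j+1}\to TD_j$, $j\ge n$. Their reflector $t_n$ satisfies $t_0=\pi_0|-|$. For $n\ge1$, the map $E\to t_nE$ is essentially surjective and applies $t_{n-1}$ to homs.
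\item[(C3)] \cite{Ca1,Ca2} Finite strong Steiner categories embed fully in $\CC_\omega$. The embedding preserves the pushouts that assemble them from their generators. There is a biclosed monoidal structure $\otimes$ on $\CC_\omega$ extending their Gray tensor product, and $|E\otimes E'|\simeq|E|\times|E'|$.
\end{itemize}

Define functors $w_m$ from strict $\omega$-categories to $\CC_m$ by $w_0=\pi_0$ and $w_m=\lambda E$, where $E$ is formed with $w_{m-1}$. By (C1) they preserve coproducts and finite products, and $w_mZ$ is the usual $(\infty,m)$-category of $\tau_mZ$. Put
\[L_mX=\colim_{PA\to X}w_m(TA).\]
Then $L_0=h$ and $|L_mX|\simeq hX$. For cellular $P$, Proposition \ref{prop:cells} applies to $L_m$.

\begin{proposition}\label{prop:L}
\begin{enumerate}
\item For $m\ge1$, the map $X_0\to L_mX$ is essentially surjective, and $(L_mX)(x,y)\simeq L_{m-1}(X(x,y))$ naturally.
\item $L_m$ inverts trivial fibrations.
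\item The canonical map $L_mZ\to w_mZ$ is an equivalence if $Z$ is a strict $m$-category or a finite product of categories $TA$.
\item For $n\le m$, the map $L_mX\to L_m\tau_nX$ exhibits its target as $t_nL_mX$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $m=0$, (ii) and (iii) follow from Proposition \ref{prop:h}. Assume them for $m-1$. We have $L_mX=\lambda\widetilde EX$. By Lemma \ref{lem:segal} and (C1), it is covered by $X_0$ and has homs $H_X(x,y)$. Left Kan extension along \eqref{eq:susp} gives
\[L_{m-1}(X(x,y))\simeq\colim_{M_X(x,y)}L_{m-1}\bigl(PA(\bot,\top)\bigr).\]
By induction the terms on the right are $w_{m-1}(TA(\bot,\top))$, so the colimit is $H_X(x,y)$. This proves (i). The maps in (ii) and (iii) are now essentially surjective, and on homs they are the corresponding maps for $m-1$. So they are equivalences.

For $n=0$, both sides of (iv) are $\pi_0X$. The general case follows by induction from (i) and (C2), since $(\tau_nX)(x,y)=\tau_{n-1}(X(x,y))$.
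\end{proof}

For a simplicial set $K$ put $R_mK=\colim_{\Delta[q]\to K}L_m\OO^q$. This functor preserves pushouts along monomorphisms, and $|R_mK|\simeq K$. A map $K\to NX$ induces $R_mK\to L_mX$. By Proposition \ref{prop:h}(iv), taking classifying spaces gives back the original map.

\begin{lemma}\label{lem:R}
\begin{enumerate}
\item For finite ordered simplicial complexes $K$ of dimension at most $m$, the map $R_mK\to L_mO(K)\simeq O(K)$ is an equivalence.
\item If $P$ is cellular and $K$ is finite, then $R_mK\to L_mcK$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims hold for $\emptyset$ and for simplices. Both sides preserve the attachment of a simplex, by (C3) in (i) and by Proposition \ref{prop:cells} in (ii).
\end{proof}

\subsection{Creation of Model Structures}

A functor to $\sset$ \emph{creates} a model structure if the preimages of the weak equivalences and of the Kan fibrations are the weak equivalences and fibrations of one.

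\begin{definition}
A monomorphism $K\to K'$ of simplicial sets is \emph{good} for $\ncat$ if, for every $n$-category $X$ and every $K\to NX$, the map
\[NX+_KK'\longrightarrow N(X+_{c_nK}c_nK')\]
is a weak equivalence. The second pushout is taken in $\ncat$.
\end{definition}

\begin{proposition}\label{prop:create}
Suppose that $\Sd^k\partial\Delta[q]\to\Sd^k\Delta[q]$ is good for all $q$. Then $\Ex^k\circ N$ creates a proper combinatorial model structure on $\ncat$ and is a right Quillen equivalence.
\end{proposition}

\begin{proof}
Good maps are closed under pushouts and composition. They are closed under transfinite composition because $N$ preserves filtered colimits up to weak equivalence. So $\Sd^k$ of every monomorphism is good. In particular, transfinite composites of pushouts of the images of horn inclusions under $c_n\Sd^k$ are weak equivalences. The category $\ncat$ is locally presentable, and $\Ex$ preserves and reflects weak equivalences. Kan's transfer theorem \cite[11.3.2]{Hi} therefore gives the model structure.

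Right properness is inherited from $\sset$. By goodness, weak equivalences are stable under pushout along a pushout of a generating cofibration. Passing to transfinite composites and retracts gives left properness.

Goodness with $X=\emptyset$ shows that $\Sd^kK\to Nc_n\Sd^kK$ is a weak equivalence. So is $K\to\Ex^k\Sd^kK$, and hence so is the unit of the adjunction. As the right adjoint preserves and reflects weak equivalences, it is a Quillen equivalence.
\end{proof}

\section{Model Structures \`a la Thomason}

In this section $2\le n\le\omega$, and we assume one of the following:
\begin{itemize}
\item[(A)] $P$ is cellular;
\item[(B)] $P=T$, with Street's orientals;
\item[(C)] $n=2$.
\end{itemize}
We identify a poset with its nerve. Fix a finite poset $S$, an $n$-category $X$ and a map $cS\to X$. For a down-closed $U\subseteq S$, let $U\cone$ be $U$ with a new greatest element $v$, and form the pushout
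\[Y_U=X+_{cU}cU\cone\quad\text{in }\alg_P.\]
The pushout in $\ncat$ is $\tau_nY_U$. Our aim is to show that $S\to S\cone$ is good. One case is immediate.

\subsection{Weak $\omega$-Categories}

\begin{proposition}\label{prop:omega}
If $P$ is cellular and $n=\omega$, every monomorphism of finite simplicial sets is good.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:h}(iv) and Lemma \ref{lem:R}(ii) with $m=0$, the map to be tested is $hX+_{hcK}hcK'\to h(X+_{cK}cK')$. It is an equivalence by Proposition \ref{prop:cells}.
\end{proof}

\subsection{Cones that Retract}

Suppose that $S$ has a greatest element $r$. Let $\rho$ be the idempotent of $S\cone$ that fixes $S$ and sends $v$ to $r$. We also write $\rho$ for the idempotents it induces. Put $I=O_1$.

\begin{lemma}\label{lem:H}
There is a map $H:O(S\cone)\otimes I\to O(S\cone)$ from $\rho$ to the identity that is constant on $O(S)$. For each chain $\sigma$, it sends $O(\sigma)\otimes I$ into $O(\sigma\cup\{r\})$.
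\end{lemma}

\begin{proof}
On chain complexes, put $\eta(\alpha v)=\alpha rv$ for each possibly empty chain $\alpha$ in $S\setminus\{r\}$, and $\eta=0$ on the other simplices. Expanding the boundary of $\alpha rv$ gives
\[d\eta(\sigma)=\eta(d\sigma)+(-1)^{\dim\sigma}(\sigma-\rho\sigma)\]
for $\sigma=\alpha v$. For $\sigma=\alpha rv$ the two terms on the right cancel, and for $\sigma\subseteq S$ all terms vanish. So sending $\sigma\otimes(0)$, $\sigma\otimes(1)$, $\sigma\otimes(01)$ to $\rho\sigma$, $\sigma$, $\eta\sigma$ defines an augmented chain map with nonnegative coefficients. Steiner's functor turns it into $H$.
\end{proof}

We use two facts on the strict Gray product. A map $Z\otimes I\to Z'$ induces a simplicial homotopy of Street nerves, through the Alexander--Whitney maps $O_q\to O_q\otimes O_q$ \cite{AM3}. Also $\tau_n(Z\otimes I)\cong\tau_n(\tau_nZ\otimes I)$ \cite[Appendix A]{AM4}.

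For case (C) we use B\'enabou's cylinders \cite{Ben}, as \cite{WHPT} does for strict $2$-categories. In a $2$-category $Y$ over $P$, two $1$-dimensional operations of equal arity are canonically isomorphic, and parallel $2$-dimensional operations of equal arity agree. A choice of binary composition and unit thus makes $Y$ a bicategory. Every operation is then a pasting composite, up to the canonical isomorphisms.

Let $\Cyl Y$ have as objects the $1$-cells of $Y$, as $1$-cells $a\to b$ the lax squares $(u_0,u_1,u_1a\Rightarrow bu_0)$, and as $2$-cells the compatible pairs of $2$-cells. A $1$-dimensional operation acts on the $u_0$ and on the $u_1$ and pastes the squares. A $2$-dimensional operation acts componentwise. Uniqueness of pasting composites makes $\Cyl Y$ a $2$-category over $P$. The two projections $\Cyl Y\to Y$ and the diagonal $Y\to\Cyl Y$, given by canonical isomorphisms, are natural maps of algebras. For strict $Y$, maps $Z\to\Cyl Y$ are the same as maps $Z\otimes I\to Y$.

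\begin{lemma}\label{lem:cyl}
\begin{enumerate}
\item If $K\to Z$ is a trivial fibration of $2$-categories over $P$, so is $\Cyl K\to(K\times K)\times_{Z\times Z}\Cyl Z$.
\item The diagonal $Y\to\Cyl Y$ is a weak equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $K\to Z$ is surjective on $1$-cells, and bijective on $2$-cells, with given boundary. In particular $\Cyl$ preserves trivial fibrations.

If $Y$ is strict, $\min:I\otimes I\to I$ gives a homotopy that retracts $\Cyl Y$ onto the diagonal. In general, let $W$ have the objects of $Y$, the formal $P$-composites of $1$-cells of $Y$ as $1$-cells, and the $2$-cells pulled back from $Y$. It has trivial fibrations to $Y$ and to the usual strictification of $Y$, whose $1$-cells are paths. This reduces (ii) to the strict case.
\end{proof}

\begin{proposition}\label{prop:top}
If $S$ has a greatest element, then $X\to\tau_nY_S$ is a weak equivalence.
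\end{proposition}

\begin{proof}
The algebra $X$ is the retract of $\tau_nY_S$ defined by $\rho$. So it suffices to show that $\rho$ induces the identity in the homotopy category of spaces.

\emph{Case} (B). Glue $H$ to the constant homotopy on $X$ to get $Y_S\otimes I\to Y_S$. This descends to $\tau_nY_S\otimes I\to\tau_nY_S$ and gives a simplicial homotopy.

\emph{Case} (A). By Proposition \ref{prop:omega} we may assume $n$ finite. Take $m$ at least $n$ and at least the cardinality of $S$. By Proposition \ref{prop:cells} and Lemma \ref{lem:R},
\[E:=L_mY_S\simeq L_mX+_{O(S)}O(S\cone)\quad\text{in }\CC_\omega.\]
By (C3), $H$ and the constant homotopy glue to a map $E\otimes I\to E$ from $\rho$ to the identity.

Let $(-)^I$ be right adjoint to $-\otimes I$. We claim that it preserves $(n,n)$-categories. If $j$ is one of the collapse maps in (C2), then $\tau_nj$ is invertible, and hence so is $\tau_n(j\otimes I)$. By Proposition \ref{prop:L}(iii) and (iv), $t_n(j\otimes I)$ is an equivalence, which proves the claim.

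So $E\to(t_nE)^I$ factors through $t_nE$, and we get a map $t_nE\otimes I\to t_nE$ from $\rho$ to the identity. Now take classifying spaces. By Proposition \ref{prop:L}(iv), $|t_nE|\simeq h\tau_nY_S\simeq N\tau_nY_S$, compatibly with $\rho$.

\emph{Case} (C). For each chain $\sigma$ of $S\cone$ we construct a map
\[c\sigma\longrightarrow\Cyl\bigl(c_2(\sigma\cup\{r\})\bigr)\]
that lies over $H$, has projections $\rho$ and the inclusion, and is compatible with faces. For $\sigma\subseteq S$ use the diagonal. For the other chains, proceed by induction on dimension and extend along the relative cell complex $c\partial\sigma\to c\sigma$. This is possible by Lemma \ref{lem:cyl}(i), applied to $c_2(\sigma\cup\{r\})\to\tau_2O(\sigma\cup\{r\})$. These maps and the diagonal of $X$ glue to a map $\tau_2Y_S\to\Cyl(\tau_2Y_S)$ with projections $\rho$ and the identity. By Lemma \ref{lem:cyl}(ii) the two projections agree in the homotopy category.
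\end{proof}

\subsection{Arbitrary Cones}

Now let $S$ be any finite poset. Its suspension $\Sigma S$ is a loop-free $2$-category. There is a map $O(S\cone)\to\Sigma S$ sending $S$ to $0$, $v$ to $1$, the edge $(s,v)$ to $s$, and the triangle $(s,s',v)$ to $s\le s'$. Together with the constant map $X\to\{0\}$, it induces $Y_S\to\Sigma S$. This factors through $\tau_nY_S$ because $n\ge2$.

\begin{lemma}\label{lem:preimage}
For $U\subseteq S$ down-closed, $\tau_nY_U$ is the preimage of $\Sigma U$ in $\tau_nY_S$.
\end{lemma}

\begin{proof}
The subcategory $\Sigma U$ is prime. Let $\sigma$ be a chain of $S$ and $\sigma'=\sigma\cap U$. A cell of $O(\sigma\cone)$ from $\sigma$ to $v$ lies over $\Sigma U$ exactly when the last vertex before $v$ on its $1$-target is in $U$. In that case all earlier vertices are in $U$ too. So the preimage of $\Sigma U$ in $O(\sigma\cone)$ is the union of the faces $O(\sigma)$ and $O((\sigma')\cone)$.

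By condition (iii) on orientals, the preimage in $c\sigma\cone$ is the union of $c\sigma$ and $c(\sigma')\cone$ along $c\sigma'$. Faces are prime, so every diagram in this union lies in one of the two parts. The union is therefore a pushout of algebras.

By Lemma \ref{lem:prime}, the preimage in $cS\cone$ is $c(S\cup U\cone)$, and the preimage in $Y_S$ is $X+_{cS}c(S\cup U\cone)=Y_U$. Finally, lying over $\Sigma U$ depends only on the $1$-target of a cell, so this preimage commutes with $\tau_n$.
\end{proof}

\begin{proposition}\label{prop:cone}
The inclusion $S\to S\cone$ is good.
\end{proposition}

\begin{proof}
We show by induction on the down-closed set $U$ that
\[\psi_U:NX+_UU\cone\longrightarrow N\tau_nY_U\]
is a weak equivalence. For $U=\emptyset$ the target is $NX+N\tau_n\OO^0$, and the second summand is contractible by Lemma \ref{lem:trunc}. If $U$ has a greatest element, apply Proposition \ref{prop:top} to $U$.

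Otherwise $U=U_1\cup U_2$ for two proper down-closed subsets. A simplex $O_q\to\Sigma U$ that meets both objects has exactly one edge $(a,a+1)$ going from $0$ to $1$. Let $s\in U$ be its value. Any edge $(i,j)$ going from $0$ to $1$ has a $2$-cell to the path through $i,a,a+1,j$, so its value is at most $s$. Hence every simplex of $N\Sigma U$ lies in $N\Sigma U_1$ or in $N\Sigma U_2$.

By Lemma \ref{lem:preimage}, $N\tau_nY_U$ is the union of $N\tau_nY_{U_1}$ and $N\tau_nY_{U_2}$, with intersection $N\tau_nY_{U_1\cap U_2}$. The source of $\psi_U$ decomposes in the same way. The gluing lemma completes the induction.
\end{proof}

\subsection{The Model Structures}

\begin{theorem}\label{thm:main}
Let $P$ be a contractible operad with a system of orientals, and let $2\le n\le\omega$. Suppose that $P$ is cellular, or that $P=T$ with Street's orientals, or that $n=2$. Then, for every $k\ge1$, the functor $\Ex^k\circ N$ creates a proper combinatorial model structure on $\ncat$, and
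\[c_n\circ\Sd^k:\sset\rightleftarrows\ncat:\Ex^k\circ N\]
is a Quillen equivalence. If $P$ is cellular and $n=\omega$, the same holds for $k=0$.
\end{theorem}

\begin{proof}
For $k\ge1$, the map $\Sd^k\partial\Delta[q]\to\Sd^k\Delta[q]$ is the inclusion of a down-closed subset in a finite poset. Add the missing elements one at a time, in increasing order. Adding $v$ is a pushout of $S\to S\cone$, where $S$ consists of the elements below $v$. So the inclusion is good by Proposition \ref{prop:cone}. For $k=0$ use Proposition \ref{prop:omega}. In both cases Proposition \ref{prop:create} applies.
\end{proof}

\begin{remark}
The main theorem of \cite{WHPT} is the case $P=T$, $n=k=2$. For $n=1$ every contractible operad gives ordinary categories, where Thomason's theorem applies.
\end{remark}

\section{Obstructions}

\subsection{The Number of Subdivisions}

The next result shows that the range of $k$ in Theorem \ref{thm:main} is optimal in every case.

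\begin{proposition}
The functor $N$ does not create a model structure on $\ncat$ if $n$ is finite, whatever the contractible operad $P$. Nor does the Street nerve create one on strict $\omega$-categories.
\end{proposition}

\begin{proof}
Suppose it does. Take a fibrant replacement $X$ of a poset with the homotopy type of the $q$-sphere. Since $NX$ is a Kan complex, there is a weak equivalence $g:K\to NX$ with $K=\Delta[q]/\partial\Delta[q]$.

For finite $n$, take $q=m=n+2$. By Lemma \ref{lem:R}(i), $R_mK$ is the pushout of $O(\partial\Delta[q])\to O_q$ along the map to the point. That inclusion is inverted by $\tau_n$, hence by $t_n$. So $t_nR_mK$ is a point. By Proposition \ref{prop:L}(iv), $L_mX$ is an $(n,n)$-category, so $R_mK\to L_mX$ factors through a point. Thus $g$ is null-homotopic, a contradiction.

For strict $\omega$-categories, take $q=2$. Then $g$ factors through $N_TcK$. Here $cK$ has one object, one $1$-cell, and $\mathbb N$ as its $2$-cells, so $N_TcK$ is a simplicial monoid. The $2$-sphere would be a retract of an $H$-space, and so an $H$-space, which it is not.
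\end{proof}

\subsection{An Operad without a Thomason Structure}

Case (C) suggests that contractibility alone might suffice in every dimension. It does not.

\begin{theorem}
There is a contractible operad $P$ such that, for all $3\le n\le\omega$, all $k\ge0$ and every system of orientals, $\Ex^k\circ N$ does not create a model structure on $\ncat$.
\end{theorem}

\begin{proof}
Let a $P$-algebra be a strict $\omega$-category equipped with
\begin{itemize}
\item for each object $x$, a $1$-cell $e:x\to x$ and an invertible $2$-cell $\theta:e\Rightarrow1_x$;
\item for each $1$-cell $y$, a parallel $1$-cell $u(y)$ and an invertible $2$-cell $\alpha_y:u(y)\Rightarrow y$, subject to $u(ye)=u(y)$;
\item for each $1$-cell $y$, an invertible $3$-cell $\kappa_y:\alpha_y\Rrightarrow(y\theta)\bullet\alpha_{ye}$.
\end{itemize}
Here $\bullet$ is vertical composition and inverses are strict. Each equation relates operations of equal arity, so this presents an operad, with maps $T\to P\to T$.

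We first show that $P$ is contractible. The algebra $PA$ is built from $TA$ by successive free extensions. First adjoin $e$ and $\theta$ at each object. The underlying category stays free throughout, so each $1$-cell is uniquely $ye^j$ with $y$ not of the form $y'e$. For each such $y$, adjoin $u(y)$ and $\alpha_y$. Then, for $j=0,1,\dots$, adjoin $\alpha_{ye^{j+1}}$ together with $\kappa_{ye^j}$. The latter amounts to an isomorphism between the new $2$-cell and $(ye^j\theta)^{-1}\bullet\alpha_{ye^j}$. Repeat this for the new $1$-cells, and take the union.

Each step $Z\to Z'$ thus adjoins a $d$-cell $z'$, with $d\in\{1,2\}$, and an isomorphism from it to an old cell $z$. For $d=2$, both $z$ and $z'$ are invertible. Let $p:Z'\to Z$ collapse $z'$ to $z$. Form $Z''$ from $Z'$ by replacing each $d$-fold hom with its cartesian power by the free isomorphism. The universal property of $Z'$ gives a map $Z'\to Z''$ that is constant on $Z$ and sends $z'$ to the given isomorphism. So $p$ is naturally isomorphic to the identity on each $d$-fold hom. It is therefore bijective below dimension $d$, surjective on $d$-cells, and an isomorphism on $(d+1)$-fold homs. Hence it is a trivial fibration. Every sphere in a union lies in some stage, so by transfinite induction $PA\to TA$ is a trivial fibration.

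Now suppose that $\Ex^k\circ N$ creates a model structure. The horn inclusion $\{0\}\to\Delta[1]$ is a retract of its $k$-th subdivision. So, with $1$ the terminal algebra,
\[1\longrightarrow Y=\tau_n(1+_{\OO^0}\OO^1)\]
is an acyclic cofibration. By Proposition \ref{prop:h}(iii) and (iv), applied to $T\to P$, the Street nerve $N_TY$ of the underlying strict category is contractible.

Let $B^3\mathbb Z$ be the strict $3$-category with one cell in each dimension below $3$ and with $\mathbb Z$ as its $3$-cells. Make $V=I\times B^3\mathbb Z$ a $P$-algebra as follows. Let $e,\theta,\alpha_y$ be identities and $u(y)=y$. Let $\kappa_y=1\in\mathbb Z$ for the non-identity arrow $y$, and $\kappa_y=0$ otherwise. The object $0$ defines a map of algebras $1\to V$. By contractibility, choose $\OO^0\to PD_0$ and extend it from both ends to a map $\OO^1\to PD_1$ over $I$. Composing with the map $PD_1\to V$ given by the non-identity arrow, we obtain $Y\to V$ over $I$. This uses $n\ge3$.

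Let $f$ be a $1$-cell of $Y$ over the arrow of $I$. At its source, $e$ and $\theta$ are identities, since they come from $1$. So $\kappa_f$ is an endomorphism of $\alpha_f$, and it maps to $1\in\mathbb Z$. Compose the collapse $O_3\to TD_3$ with $\kappa_f$ and with the identity of $\alpha_f$. This gives two $3$-simplices of $N_TY$ with the same boundary. The $3$-cocycle defined by the strict functor $Y\to B^3\mathbb Z$ takes the value $1$ on their difference. Hence $H^3(N_TY;\mathbb Z)\ne0$, a contradiction.
\end{proof}

\end{document}
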